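# Koppelman formulas on Grassmannians from a Gaussian matrix integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götmark, Samuelsson and Seppänen constructed Koppelman formulas on Grassmannians for all holomorphic line bundles, the tautological bundle and its dual. They deduced vanishing theorems and a formula for Bergman kernels. We give a short, self-contained proof of these results. The kernels come from one calculus identity on the space of matrices, integrated over the matrices that map one subspace into another. The vanishing theorem is then a change of variables in a Gaussian integral.

## 1. Introduction

Let $X=Gr(k,N)$, $0<k<N$, and let $n=k(N-k)$ be its dimension. Points $z,\zeta\in X$ are $k$-planes in $\mathbb C^N$. Let $H$ be the tautological bundle and $L=\det H$. It is classical that every holomorphic line bundle on $X$ is a power of $L$. Put
$$\kappa(H^*)=1,\qquad \kappa(H)=-1,\qquad \kappa(L^r)=-rk .$$

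A *kernel* for a bundle $V$ is a form on $X\times X$ with values in $\operatorname{Hom}(V_\zeta,V_z)$. We write $\Delta$ for the diagonal. Integrals of kernels are taken over $\zeta$, with the $\zeta$-differentials written first.

**Theorem.** *Let $V$ be $H$, $H^*$, or $L^r$ with $r\in\mathbb Z$, and let $\kappa=\kappa(V)$. There are explicit $U(N)$-invariant kernels $K$ and $P$ for $V$, of bidegrees $(n,n-1)$ and $(n,n)$, with the following properties.*

**(A) Koppelman formula.** *$P$ is smooth, $K$ is smooth off $\Delta$, $|K|\lesssim\operatorname{dist}(z,\zeta)^{1-2n}$, and*
$$\bar\partial K=[\Delta]\,\mathrm{Id}-P. \tag{1}$$
*If $D\subset X$ is a smoothly bounded domain and $\phi$ is a smooth $V$-valued $(p,q)$-form on $\overline D$, then in $D$*
$$\phi=\int_{\partial D}K\wedge\phi+\int_DK\wedge\bar\partial\phi+\bar\partial\int_DK\wedge\phi+\int_DP\wedge\phi . \tag{2}$$
*As usual, only the $(p,q)$-part of the boundary integral is retained.*

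**(B) Vanishing.** *Suppose that $p-q$ is not in the closed interval with endpoints $0$ and $\kappa$. Then $\int_XP\wedge\phi=0$ for every smooth $V$-valued $(p,q)$-form $\phi$ on $X$. If $\bar\partial\phi=0$, then $v=\int_XK\wedge\phi$ is a smooth solution of $\bar\partial v=\phi$. In particular $H^{p,q}(X,V)=0$.*

**(C) Bergman kernel.** *If $V=L^{-r}$ with $r\ge0$, then $f\mapsto\int_XP\wedge f$ is the orthogonal projection of sections of $V$ onto $H^0(X,V)$, for the invariant metric and volume.*

For line bundles, (B) says that $H^{p,q}(X,L^r)=0$ in each of these cases:

- (a) $r=0$ and $p\ne q$;
- (b) $r>0$ and $p>q$;
- (c) $r>0$ and $q-p>rk$;
- (d) $r<0$ and $p<q$;
- (e) $r<0$ and $p-q>|r|k$.

This is the vanishing theorem of [8, §6.1]. The 2007 preprint prints $rk$ for $|r|k$ in (e). This is a misprint: its proof gives $|r|k$, and $H^{1,0}(\mathbb P^1,L^{-2})\neq0$.

### Previous proofs

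The results in the theorem are due to Götmark, Samuelsson and Seppänen [8]. Their proof rests on Götmark's general theory of weighted formulas [7], which combines methods of Berndtsson [4] and Andersson [1]. That theory uses a bundle $E$ with a section cutting out $\Delta$, its Chern connection and curvature, a Berezin integral on $\Lambda(T^*\oplus E\oplus E^*)$, a Bianchi identity for a superconnection, and a residue computation along $\Delta$. To apply it, [8] constructs an operator-valued weight for $H$ and develops tensor and exterior products of weights.

Samuelsson and Seppänen [12] extended the same method to flag manifolds. Andersson [2] treats line-bundle-valued $(0,q)$-forms on arbitrary projective varieties, using free resolutions and residue currents. The proof in [7, 8] is the simplest earlier proof of the theorem that I know.

The cohomology groups themselves were known before. Le Potier [9] treated $r=-1$, and Snow [13] gave an algorithm that computes every $H^{p,q}(X,L^r)$. Both reduce the problem to the Bott–Borel–Weil theorem and do not produce integral formulas.

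### What is new

The contribution is the proof, which fills Sections 2–4. It uses Gaussian integrals, Fubini's theorem and Stokes' theorem, and none of the results just cited. There are three simplifications.

1. The only singular identity needed is at a point of a vector space. It follows by differentiating a Gaussian. No connection, curvature or Berezin integral appears.
2. A matrix $A$ with $Az\subset\zeta$ is already a map $H_z\to H_\zeta$, and it depends holomorphically on all the data. This replaces the construction and the algebra of weights.
3. For $\kappa\ge 0$ the projection term becomes the matrix integral
$$\int_XP\wedge\phi=\pi^{-N^2}\int_{GL(N,\mathbb C)}A^*\phi\;e^{\overline{\operatorname{tr}A}-|A|^2}\,d\lambda(A).$$
Both bounds in (B) follow from one substitution in it.

Section 5, which is not needed for (A)–(C), evaluates $K$ and $P$ as finite sums. It shows that the shorter proof does not cost explicitness. No termwise comparison with the kernels of [8] is used or claimed.

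Several ingredients are familiar. The density above is Bargmann's reproducing kernel [3], and the form $\beta$ below is a weighted Bochner–Martinelli form in the spirit of [5]. Transgression by rescaling a Gaussian is as in Mathai–Quillen [10]. Averaging pull-backs by automorphisms is a standard way to regularize currents; see [6]. Gaussian averages of zero currents represent Euler forms in [11]. The passage to dual bundles by transposition is also used in [8].

## 2. Proof of (A)

### Step 1. An identity on matrix space

Let $M=\operatorname{End}(\mathbb C^N)$ and $m=N^2$. Give $M$ the Hilbert–Schmidt inner product, linear in the first argument, and the Euclidean volume form $d\lambda$. For $A\in M$ write $B=A-I$. Let $\nu$ be the contraction of $d\lambda$ with $\sum\bar B_{ij}\,\partial/\partial\bar B_{ij}$, and let $\gamma_s=(s/\pi)^me^{-s|B|^2}$. Then
$$\bar\partial(\gamma_s\nu)=(m-s|B|^2)\gamma_s\,d\lambda=s\,\frac{\partial\gamma_s}{\partial s}\,d\lambda. \tag{3}$$
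Define
$$\beta=e^{-\operatorname{tr}B}\Big(\int_1^\infty\gamma_s\,\frac{ds}{s}\Big)\nu,\qquad
\mu=e^{-\operatorname{tr}B}\gamma_1\,d\lambda=\pi^{-m}e^{\overline{\operatorname{tr}A}-|A|^2}d\lambda .$$

The $s$-integral equals $e^{-|B|^2}$ times a polynomial of degree $m$ in $|B|^{-2}$. So $\beta$ is smooth off $I$, is $O(|B|^{1-2m})$ and hence integrable near $I$, and has Gaussian decay at infinity together with all its derivatives.

Integrate (3) against $ds/s$ over $[1,\infty)$. As $s\to\infty$, $\gamma_s\,d\lambda$ tends to the point mass $\delta_I$. The factor $e^{-\operatorname{tr}B}$ is holomorphic and equals $1$ at $I$. Therefore, as currents,
$$\bar\partial\beta=\delta_I-\mu. \tag{4}$$

### Step 2. The kernels

Let
$$\Gamma=\{(A,z,\zeta)\in M\times X\times X:\ Az\subset\zeta\}.$$
This is a holomorphic vector bundle of rank $m-n$ over $X\times X$, since its fibre $\Gamma_{z,\zeta}$ is the kernel of the surjection $M\to\operatorname{Hom}(z,\mathbb C^N/\zeta)$. We pull $\beta$ and $\mu$ back to $\Gamma$ and keep their names.

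Suppose first that $\kappa\ge0$, so that $V=H^*$ or $V=L^{-r}$ with $r\ge0$. At a point of $\Gamma$, the map $A|_z:z\to\zeta$ induces
$$\rho(A,z,\zeta):V_\zeta\to V_z,$$
namely the transpose of $A|_z$ or of $(\det A|_z)^{\otimes r}$. The section $\rho$ is holomorphic on $\Gamma$, is a homogeneous polynomial of degree $\kappa$ in $A$, and satisfies $\rho(I,z,z)=\mathrm{Id}$. Define the kernels by integration along the fibres:
$$\boxed{\;K=\int_{\Gamma_{z,\zeta}}\rho\,\beta,\qquad P=\int_{\Gamma_{z,\zeta}}\rho\,\mu.\;} \tag{5}$$
They have bidegrees $(n,n-1)$ and $(n,n)$. They are $U(N)$-invariant, because $\rho,\beta,\mu$ are invariant under $(A,z,\zeta)\mapsto(uAu^{-1},uz,u\zeta)$.

In a local trivialization of $\Gamma$, the coefficients of $\rho$ and $dA$ are polynomials along the fibres. Hence the integrands and their derivatives have Gaussian decay. So $P$ is smooth, and $K$ is smooth where $I\notin\Gamma_{z,\zeta}$, that is, off $\Delta$.

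Let $\Pi_z$ and $\Pi_z^\perp$ be the orthogonal projections of $\mathbb C^N$ onto $z$ and $z^\perp$. The orthogonal projection of $M$ onto $\Gamma_{z,\zeta}^\perp$ is $A\mapsto\Pi_\zeta^\perp A\Pi_z$. The distance from $I$ to $\Gamma_{z,\zeta}$ is therefore
$$\varepsilon=|\Pi_\zeta^\perp\Pi_z|=|\Pi_z-\Pi_\zeta|/\sqrt2\asymp\operatorname{dist}(z,\zeta),$$
and
$$|K|\lesssim\int_{\mathbb C^{m-n}}(\varepsilon^2+|w|^2)^{1/2-m}\,d\lambda(w)=\mathrm{const}\cdot\varepsilon^{1-2n}.$$

### Step 3. The current equation

Where $A$ is invertible we have $\zeta=Az$. This open part of $\Gamma$ is thus the product $GL(N,\mathbb C)\times X$, with coordinates $(A,z)$, and (4) pulls back to it. Multiplying by the holomorphic section $\rho$ gives
$$\bar\partial(\rho\beta)=[A=I]\,\mathrm{Id}-\rho\mu .$$
The same equation holds near all other points of $\Gamma$, because there (4) is an identity of smooth forms.

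Now integrate along the fibres. This commutes with $\bar\partial$ by Stokes' theorem, since the error from a cutoff at $|A|\approx R$ tends to zero by Gaussian decay. The submanifold $\{A=I\}=\{(I,z,z)\}$ projects biholomorphically onto $\Delta$. This proves (1).

For the dual bundles $H$ and $L^r$, $r>0$, take the transposed kernels $K(\zeta,z)^t$ and $P(\zeta,z)^t$. Interchanging $z$ and $\zeta$ preserves $[\Delta]$, so everything proved so far holds for them too.

### Step 4. The integral formula

For smooth $\phi$ on $X$, put $\mathcal K\phi=\int_XK\wedge\phi$ and $\mathcal P\phi=\int_XP\wedge\phi$.

The form $\mathcal K\phi$ is smooth. To see this, split $\beta$ into a smooth form and a form with compact support in $GL(N,\mathbb C)$. The first gives a smooth kernel. For the second, use the coordinates $(A,z)$. The singular factor then depends only on $A$, so we may differentiate in $z$ under the integral. For the transposed kernels use the coordinates $(A,\zeta)$ instead.

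Since $K$ has odd degree, (1) gives
$$\bar\partial(K\wedge\phi)=[\Delta]\wedge\phi-P\wedge\phi-K\wedge\bar\partial\phi. \tag{6}$$
Integration over $\zeta\in X$ yields
$$\phi=\bar\partial\mathcal K\phi+\mathcal K\bar\partial\phi+\mathcal P\phi. \tag{7}$$

To prove (2) near $z_0\in D$, write $\phi$ as the sum of a form with compact support in $D$ and a form vanishing near $z_0$. For the first, (2) is (7). For the second, (6) is an identity of smooth forms for $z$ near $z_0$, and (2) follows from Stokes' theorem on $D$. ∎

## 3. Proof of (B)

The operator $\mathcal P$ vanishes on $(p,q)$-forms exactly when $P$ has no component of bidegree $(p,q)$ in $z$ and $(n-p,n-q)$ in $\zeta$. Transposition therefore changes the sign of $p-q$, as it does that of $\kappa$. So we may assume $\kappa\ge0$.

For invertible $A$, let $A^*\phi$ be the pull-back of $\phi$ by $z\mapsto Az$, followed by $\rho(A,z,Az)$. Then $(AA')^*\phi=A'^*(A^*\phi)$.

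Fix $z$. By (5) and Fubini's theorem, $\mathcal P\phi(z)$ is the integral of $\rho\mu\wedge\phi$ over the connected manifold $\{(A,\zeta):Az\subset\zeta\}$. The set $\det A=0$ is a proper analytic subset of it, and so has measure zero. On the complement use the coordinates $(A,z)$. Since $\mu$ has top degree in $A$, only the $z$-differentials of $\phi(Az)$ survive. Hence
$$\mathcal P\phi(z)=\pi^{-m}\int_{GL(N,\mathbb C)}(A^*\phi)(z)\,e^{\overline{\operatorname{tr}A}-|A|^2}\,d\lambda(A).$$
Thus $\mathcal P\phi(z)=J(1,1)$, where
$$J(a,b)=\pi^{-m}\int_{GL(N,\mathbb C)}(A^*\phi)(z)\,\exp\Big(a\,\overline{\operatorname{tr}A\Pi_z}+b\,\overline{\operatorname{tr}A\Pi_z^\perp}-|A|^2\Big)\,d\lambda(A).$$
Viewed on $\Gamma$, the integrand still has Gaussian decay, locally uniformly in $(a,b)\in\mathbb C^2$. So $J$ is entire.

For $|a|=|b|=1$, the unitary matrix $u=a\Pi_z+b\Pi_z^\perp$ fixes the point $z$. It acts on $T_zX=\operatorname{Hom}(z,z^\perp)$ as multiplication by $b/a$, and $\rho(u,z,z)=a^\kappa$. Since $A^*\phi$ has bidegree $(p,q)$,
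$$\big((Au)^*\phi\big)(z)=a^{\kappa}(b/a)^{p-q}\,(A^*\phi)(z).$$
The substitution $A\mapsto Au$ preserves $|A|$ and $d\lambda$, and it cancels $a$ and $b$ in the exponent. Therefore
$$J(a,b)=a^{\kappa-(p-q)}\,b^{\,p-q}\,J(1,1)\qquad(|a|=|b|=1).$$

The Fourier series of an entire function on this torus contains no negative powers. So $J(1,1)=0$ unless $0\le p-q\le\kappa$. The remaining assertions of (B) follow from (7). ∎

## 4. Proof of (C)

Let $V=L^{-r}$, $r\ge0$. By (7), $\mathcal P$ commutes with $\bar\partial$ and fixes holomorphic sections. By (B), it kills $(0,1)$-forms. Hence $\bar\partial\mathcal Pf=0$ for every smooth section $f$, and $\mathcal P$ is a projection onto $H^0(X,V)$. Write
$$\mathcal Pf(z)=\int_XQ(z,\zeta)f(\zeta)\,d\sigma(\zeta),$$
where $\sigma$ is the invariant probability measure. Then $Q$ is invariant and holomorphic in $z$.

The kernel $Q_0(z,\zeta)=\rho(\Pi_\zeta,z,\zeta)$ is also invariant and holomorphic in $z$. It is Hermitian, because $\Pi_\zeta:z\to\zeta$ and $\Pi_z:\zeta\to z$ are adjoint.

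Fix $\zeta$. The graphs of linear maps $\zeta\to\zeta^\perp$ form a dense chart of $X$ on which $Q_0(\cdot,\zeta)$ has no zeros. So $Q/Q_0$ is an entire function on $\operatorname{Hom}(\zeta,\zeta^\perp)$. It is invariant under multiplication by any $b$ with $|b|=1$, since this is the action of the unitary $\Pi_\zeta+b\Pi_\zeta^\perp$. It is therefore a constant $c$, and $c$ is independent of $\zeta$ by invariance.

Thus $Q=cQ_0$. Since $Q_0(z,z)=1$, taking the trace of the projection $\mathcal P$ gives $c=\dim H^0(X,V)$. In particular $c$ is real, so $\mathcal P$ is self-adjoint. ∎

In the usual chart, where an $(N-k)\times k$ matrix $z$ stands for the column span of $\binom{I}{z}$, and in the frame given by these columns, this reads
$$\mathcal Pf(z)=\dim H^0(X,L^{-r})\int_X f(\zeta)\,\frac{\det(I+\zeta^*z)^r}{\det(I+\zeta^*\zeta)^r}\,d\sigma(\zeta).$$
This is the formula of [8, §6.2], with its constant determined.

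## 5. The kernels as finite sums

The integrals (5) are Gaussian moments and can be evaluated. Let $\kappa\ge0$; the other kernels are the transposes. Put
$$\eta=\Pi_\zeta^\perp\Pi_z,\qquad A_0=I-\eta\in\Gamma_{z,\zeta},\qquad
\theta=(d\Pi_\zeta)A\Pi_z-\Pi_\zeta^\perp A\,d\Pi_z,$$
$$\omega=\frac{i}{2\pi}\sum_{j,l}\theta_{jl}\wedge\bar\theta_{jl},\qquad
\alpha=\frac{i}{2\pi}\sum_{j,l}\bar\eta_{jl}\,\theta_{jl}.$$
Here $\theta$ is a matrix of $1$-forms on $X\times X$ that depends linearly on $A\in\Gamma_{z,\zeta}$. Let $\square=\sum\partial^2/\partial w_j\partial\bar w_j$, where $w$ denotes orthonormal linear coordinates on $\Gamma_{z,\zeta}$.

**Proposition.** *The kernels (5) are*
$$P=\frac{\square^n(\rho\,\omega^n)}{(n!)^2}\bigg|_{A=A_0},\qquad
K=\sum_{j=0}^{n-1}\frac{j!\;\square^{\,n-1-j}(\rho\,\alpha\wedge\omega^{n-1})}{(n-1)!\,(n-1-j)!\;|\eta|^{2j+2}}\bigg|_{A=A_0}.$$

*Proof.* Split $M=\Gamma_{z,\zeta}\oplus\Gamma_{z,\zeta}^\perp$. Differentiating $\Pi_\zeta^\perp A\Pi_z=0$ on $\Gamma$ shows that the second component of $dA$ is $\theta$. The second component of $B$ is $-\eta$. Let $d\lambda'$ be the volume form of the fibre. Up to terms with too few fibre differentials to contribute,
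$$d\lambda=d\lambda'\wedge\frac{\pi^n\omega^n}{n!},\qquad
\nu=d\lambda'\wedge\frac{\pi^n\,\alpha\wedge\omega^{n-1}}{(n-1)!}.$$

Write $A=A_0+W$, so that $B=W-\eta$. Since $\operatorname{tr}B=\langle B,I\rangle=\langle W,A_0\rangle-|\eta|^2$, we have
$$-\operatorname{tr}B-s|B|^2=-(s-1)|\eta|^2-\langle W,A_0\rangle-s|W|^2 .$$
For a polynomial $h(w,\bar w)$ on the fibre, set
$$E_s[h]=(s/\pi)^{m-n}\int_{\Gamma_{z,\zeta}}h(A_0+W)\,e^{-\langle W,A_0\rangle-s|W|^2}\,d\lambda'(W).$$
Then
$$P=\frac{E_1[\rho\,\omega^n]}{n!},\qquad
K=\int_1^\infty s^{n-1}e^{-(s-1)|\eta|^2}\,\frac{E_s[\rho\,\alpha\wedge\omega^{n-1}]}{(n-1)!}\,ds. \tag{8}$$

The moment $E_s[h]$ is the value of $e^{\square/s}h$ at $w=A_0$, $\bar w=(1-1/s)\bar A_0$, with $w$ and $\bar w$ treated as independent variables. Indeed, for $h=e^{x\cdot w+y\cdot\bar w}$ both sides equal
$$\exp\big(x\cdot A_0+y\cdot\bar A_0+(x-\bar A_0)\cdot y/s\big),$$
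and the polynomial case follows by differentiating in $x$ and $y$ at $0$. If $h$ is homogeneous of degree $\ell$ in $\bar w$, this gives
$$E_s[h]=s^{-\ell}\sum_{j=0}^{\ell}(s-1)^j\,\frac{(\square^{\ell-j}h)(A_0)}{(\ell-j)!}.$$
Insert this in (8), with $\ell=n$ for $P$ and $\ell=n-1$ for $K$, and use $\int_0^\infty t^je^{-t|\eta|^2}dt=j!\,|\eta|^{-2j-2}$. ∎

For example, on $\mathbb P^1$ with $V=L^{-r}$, the proposition gives $K=\rho\,\alpha/|\eta|^2$ evaluated at $A_0$. In the usual chart its $d\zeta$-component is the classical weighted Cauchy kernel
$$\frac1{2\pi i}\Big(\frac{1+z\bar\zeta}{1+|\zeta|^2}\Big)^{r+1}\frac{d\zeta}{\zeta-z}.$$

## References

1. M. Andersson, *Integral representation with weights I*, Math. Ann. **326** (2003), 1–18.
2. M. Andersson, *Global Koppelman formulas on (singular) projective varieties*, arXiv:1703.09091.
3. V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform, Part I*, Comm. Pure Appl. Math. **14** (1961), 187–214.
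4. B. Berndtsson, *Cauchy–Leray forms and vector bundles*, Ann. Sci. École Norm. Sup. (4) **24** (1991), 319–337.
5. B. Berndtsson and M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier **32** (1982), no. 3, 91–110.
6. T.-C. Dinh and N. Sibony, *Super-potentials of positive closed currents, intersection theory and dynamics*, Acta Math. **203** (2009), 1–82.
7. E. Götmark, *Weighted integral formulas on manifolds*, Ark. Mat. **46** (2008), 43–68.
8. E. Götmark, H. Samuelsson and H. Seppänen, *Koppelman formulas on Grassmannians*, J. Reine Angew. Math. **640** (2010), 101–115; arXiv:0709.1559. Section numbers refer to the 2007 preprint.
9. J. Le Potier, *Cohomologie de la grassmannienne à valeurs dans les puissances extérieures et symétriques du fibré universel*, Math. Ann. **226** (1977), 257–270.
10. V. Mathai and D. Quillen, *Superconnections, Thom classes, and equivariant differential forms*, Topology **25** (1986), 85–110.
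11. L. I. Nicolaescu, *A stochastic Gauss–Bonnet–Chern formula*, arXiv:1408.5746.
12. H. Samuelsson and H. Seppänen, *Koppelman formulas on flag manifolds and harmonic forms*, Math. Z. **272** (2012), 1087–1095; arXiv:1003.5646.
13. D. M. Snow, *Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces*, Math. Ann. **276** (1986), 159–176.
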